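\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calF}{{\mathcal F}}
\DeclareMathOperator{\fr}{fr}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\begin{document}

\title[Statistics of KP and KdV cellular automata]
{Universal statistics of the hyperelliptic\\ KP and K{d}V cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the local statistics of hyperelliptic solutions of the discrete
KP and KdV equations over any fixed finite field. On every curve of large
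genus, all but an exponentially small proportion of initial divisors give
solutions in which the frequency of a given pattern is close to a number
independent of the curve. Exceptions do occur: in each odd characteristic we
construct solutions without zeros, of unbounded genus, over one finite field.
\end{abstract}

\maketitle

\section{Introduction}

A solution of a lattice equation with values in a finite field $\FF_q$ is a
colouring of the lattice with $q$ colours, and can be read as the history of a
cellular automaton. For an integrable equation, algebraic curves supply many
such colourings. One would like to know what they look like: how often each
colour occurs, which patterns the colours form, and whether one can avoid the
zeros, at which the evolution rule breaks down.

The algebro-geometric construction over finite fields was introduced for the
Hirota equation in \cite{DBK}, and for the discrete KP and KdV equations (dKP
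and dKdV) in \cite{BD-KP}. Assuming general position, it was carried out for
a curve of genus two over $\FF_7$ in \cite{BD-hyp} for dKP and by
Bia{\l}ecki \cite{Bia} for dKdV. The difficulty caused by zeros is discussed
in \cite{KMT}. The closest statistical results come from number theory.
Shende and Tsimerman \cite{ST} proved that the theta divisor contains a
proportion $1/q+o(1)$ of the rational points of a hyperelliptic Jacobian of
large genus; see also \cite{Fon} for related counts and \cite{EMPZ,Sae} for
other function field versions of Duke's theorem. This gives the density of
zeros on average over all initial divisors. It does not describe the non-zero
values, or a single solution, whose orbit may be a very small part of the
Jacobian. For the Toeplitz determinants of a random sequence, blocks of zeros
are studied in \cite{Lun,Rob}.

Here we treat all genera, all finite fields and all finite patterns, with no
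assumption of general position. Theorem~\ref{th:main} shows that on
\emph{every} curve of large genus almost every \emph{individual} solution
follows the same law. Under this law each element of $\FF_q$ has frequency
$1/q$, neighbouring cells are correlated, and the zeros form diamonds whose
densities we compute. Theorem~\ref{th:zerofree} shows that ``almost every''
cannot be replaced by ``every''. It gives infinitely many periodic dKdV
solutions over one finite field which never meet a zero.

The first proof follows the plan of Linnik's ergodic method \cite{Lin,EMV},
in which a large deviation estimate is combined with a bound for the number
of close pairs. The second adapts to smooth curves the doubling argument with
non-squares that Lai and Sprang \cite{LS} used for the $t$-adic Littlewood
conjecture.

Section~\ref{sec:constr} gives the solutions in closed form.
Section~\ref{sec:stat} is devoted to their statistics, and
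Section~\ref{sec:zerofree} to the solutions without zeros.

\section{The finite field solutions of the discrete KP and KdV equations in
arbitrary genus}\label{sec:constr}

Determinant formulas for $\tau$-functions are classical (see for example
\cite{OHTI,Hone}), and the changes of basis used below are of the kind
familiar from Pad\'e approximation \cite{BL}. We give proofs because we need
a version that remains valid across the zeros.

\subsection{General construction}\label{sec:det}
Let $\KK=\FF_q$. Fix $d\ge2$ and distinct elements $a_1,\dots,a_d\in\KK$. Put
$t_i=u-a_i$ and $O_i=\KK[[t_i]]\supset\KK[u]$. We write $e_i$ for the unit
vectors of $\ZZ^d$, $T_i$ for the shift by $e_i$, $|n|=\sum|n_i|$ and
$\NN=\{0,1,\dots\}$.

Order the standard basis of the space $\KK[u]^2$ of row vectors as
\[
\varepsilon_0=(1,0),\quad \varepsilon_1=(0,1),\quad \varepsilon_2=(u,0),\quad
\varepsilon_3=(0,u),\ \dots
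\]
A vector has \emph{weight} $l$ if $\varepsilon_l$ is the last basis vector
occurring in it, and is \emph{monic} if the coefficient of $\varepsilon_l$
is $1$.

\begin{Def}
Let $\alpha_i=(x_i,y_i)^T\in O_i^2$ for $i=1,\dots,d$, and let $n\in\NN^d$.
Form the matrix whose rows are indexed lexicographically by the pairs $(i,k)$
with $0\le k<n_i$, whose columns are indexed by $0\le l<|n|$, and whose
entries are the coefficients of $t_i^k$ in $\varepsilon_l\alpha_i$. Its
determinant is $\Delta_\alpha(n)$, with $\Delta_\alpha(0)=1$.
A \emph{datum} is a tuple $\xi=(c,\alpha_1,\dots,\alpha_d)$ with $c\in\KK^*$
and all constant terms $\alpha_i(0)$ non-zero. We put
$\tau_\xi=c\Delta_\alpha$.
\end{Def}

Say that $\psi\in\KK[u]^2$ \emph{vanishes to order} $n$ if
$\psi\alpha_i\in t_i^{n_i}O_i$ for all $i$. Thus $\Delta_\alpha(n)=0$ exactly
when a non-zero vector of weight less than $|n|$ vanishes to order $n$.
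The function $\Delta_\alpha$ is unchanged if one $\alpha_i$ is multiplied by
an element of $1+t_iO_i$, or if every $y_i$ is replaced by $y_i+bx_i$ with
the same $b\in\KK$. Indeed, these are unitriangular row and column operations.

\begin{Prop}\label{prop:eq}
The function $\tau=\tau_\xi$ satisfies the dKP equation
\begin{equation}\label{eq:KP}
(T_i\tau)(T_jT_k\tau)-(T_j\tau)(T_iT_k\tau)+(T_k\tau)(T_iT_j\tau)=0,
\qquad i<j<k,
\end{equation}
and, where $n_k\ge1$, the dKdV equation
\begin{equation}\label{eq:KdV}
(T_i\tau)\,\tau-(T_k^{-1}\tau)(T_iT_k\tau)
+(a_i-a_k)(T_k\tau)(T_iT_k^{-1}\tau)=0,\qquad i<k.
\end{equation}
\end{Prop}

\begin{proof}
These are polynomial identities in the coefficients of the $\alpha_i$, which
we may take to be indeterminates. Then no $\Delta(n)$ vanishes, since the
specialization $x_i=1$, $y_i=u^{\lceil|n|/2\rceil}$ gives a confluent
Vandermonde determinant up to sign. So there is a unique monic $\psi(n)$ of
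weight $|n|$ vanishing to order $n$. Let $\zeta_i(n)$ be the coefficient of
$t_i^{n_i}$ in $\psi(n)\alpha_i$. Using $\psi(n)$ for the last column of
$\Delta(n+e_i)$, we get
\begin{equation}\label{eq:zeta}
\zeta_i=(-1)^{n_{i+1}+\dots+n_d}\,T_i\Delta/\Delta .
\end{equation}
Both $T_i\psi-T_j\psi$ and $T_i\psi-t_kT_k^{-1}\psi$ have weight at most $|n|$
and vanish to order $n$. Hence they equal $\kappa\psi$ and $\kappa'\psi$ for
scalars $\kappa,\kappa'$. The coefficients of $t_i^{n_i}$ and $t_k^{n_k}$ give
\begin{align*}
-T_j\zeta_i&=\kappa\zeta_i, & T_i\zeta_k-T_j\zeta_k&=\kappa\zeta_k,\\
-(a_i-a_k)T_k^{-1}\zeta_i&=\kappa'\zeta_i, &
T_i\zeta_k-T_k^{-1}\zeta_k&=\kappa'\zeta_k .
\end{align*}
Eliminating $\kappa,\kappa'$ and inserting \eqref{eq:zeta} yields
\eqref{eq:KP} and \eqref{eq:KdV}.
\end{proof}

\begin{Lem}\label{lem:shift}
Suppose $\Delta_\alpha(m)\ne0$. Then there are monic vectors of weights $|m|$
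and $|m|+1$ vanishing to order $m$. If $G$ is a matrix with such rows, in
this order, then
\[
\Delta_\alpha(m+n)=\Delta_\alpha(m)\Delta_{\alpha'}(n),\qquad
\alpha_i'=(-1)^{m_{i+1}+\dots+m_d}\,t_i^{-m_i}G\alpha_i .
\]
\end{Lem}

\begin{proof}
The vectors are found by solving linear systems with determinant
$\Delta_\alpha(m)$. In $\Delta_\alpha(m+n)$ replace $\varepsilon_{|m|+l}$ by
$\varepsilon_lG$, which is monic of the same weight. Then move the rows
$(i,k)$ with $k<m_i$ to the top. The matrix becomes block triangular, and the
sign of the permutation is $(-1)^{\sum_{i<k}n_im_k}$.
\end{proof}

We shall need the explicit passage to the next non-zero cell in direction
$i$. Let $x_i=p\,t_i^j+\cdots$ with $p\ne0$. If $j=0$, put $r=y_i(0)/p$ and
\begin{equation}\label{eq:short}
\rho=1,\qquad \gamma=p,\qquad G=\begin{pmatrix}-r&1\\ t_i&0\end{pmatrix}.
\end{equation}
If $j\ge1$, let $r$ be the polynomial of degree less than $j$ congruent to
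$t_i^jy_i/x_i$ modulo $t_i^j$, and put
\begin{equation}\label{eq:long}
\rho=2j,\qquad \gamma=(-1)^{j(j+1)/2}\bigl(p\,y_i(0)\bigr)^j,\qquad
G=\begin{pmatrix}t_i^j&0\\ -r&t_i^j\end{pmatrix}.
\end{equation}
Then $\Delta(me_i)=0$ for $0<m<\rho$, because the $\lceil m/2\rceil$ columns
$u^lx_i$ lie in a space of dimension $\max(m-j,0)$. Also
$\Delta(\rho e_i)=\gamma\ne0$. For $j\geq1$ this follows by using the columns
$x_i,y_i,t_ix_i,t_iy_i,\dots$, whose orders are $j,0,j+1,1,\dots$

For $b\in\KK$ let $G_b$ be obtained by adding $b$ times the first row of $G$
to the second. Lemma~\ref{lem:shift} applies to $m=\rho e_i$ and $G_b$. It
gives a datum $\xi'=(\gamma c,\alpha')$ with
$\tau_{\xi'}=T_i^\rho\tau_\xi$. We call $\xi\mapsto\xi'$ a \emph{move} in
direction $i$, of \emph{length} $\rho$ and with \emph{record} $(j,p,r,b)$.

\subsection{Hyperelliptic curves and the flow on the Jacobian}\label{sec:curve}
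Let $\calC$ be a curve of genus $g\ge2$ over $\KK$ with a nonsingular affine
model
\[
v^2+h(u)v=f(u),\qquad \deg h\le g,\quad \deg f=2g+1 .
\]
Let $A_0$ be its point at infinity, and let a tilde denote the hyperelliptic
involution. Suppose that $A_1,\dots,A_d\in\calC(\KK)$ satisfy $u(A_i)=a_i$
and $A_i\ne\tilde A_i$. Then $t_i$ is a local parameter at $A_i$.

We recall some standard facts \cite{MWZ}. An effective divisor is
\emph{semi-reduced} if it contains no divisor $Q+\tilde Q$. It is
\emph{reduced} if in addition it avoids $A_0$ and has degree at most $g$.
Write $E\equiv E'$ if $E-E'$ is linearly equivalent to a multiple of $A_0$.
Thus $\tilde E\equiv-E$. The classes of $\KK$-rational divisors form the
finite group $J$ of rational points of the Jacobian, and each class contains
exactly one reduced divisor. It follows that a divisor $E$ of degree $g-1$
has $L(E)=0$ exactly when its reduced divisor has degree $g$.

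Let $\calD$ be the set of $\KK$-rational reduced divisors of degree $g$. These
are our \emph{initial divisors}. Each $D\in\calD$ is cut out by an ideal
$(U,v-V)$, where $U,V\in\KK[u]$, $U$ is monic of degree $g$ and $\deg V<g$.
The function
\begin{equation}\label{eq:phi}
\varphi_D=(v+h+V)/U
\end{equation}
has polar divisor $D+A_0$. By Riemann--Roch, the first $m$ of the functions
$1,\varphi_D,u,u\varphi_D,\dots$ form a basis of $L(D+(m-1)A_0)$.

\begin{Def}
Let $k_i$ be the multiplicity of $A_i$ in $D\in\calD$. A datum $\xi$, and the
function $\tau_\xi$, are \emph{attached to} $D$ if $\alpha_i$ is the expansion
at $A_i$ of $c_it_i^{k_i}(1,c_0\varphi_D)^T$, for some
$c_0,c_1,\dots,c_d\in\KK^*$.
\end{Def}

Two functions attached to $D$ differ by a \emph{gauge factor}, that is, a
function of the form $c\,c_0^{\lfloor|n|/2\rfloor}\prod c_i^{n_i}$. Let $X(n)$
be the reduced divisor of $D-\sum n_iA_i$.

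\begin{Prop}\label{prop:curve}
A function $\tau$ attached to $D$ has period $2(q-1)^2|J|$ in each variable,
and so extends to a periodic solution of \eqref{eq:KP} and \eqref{eq:KdV} on
$\ZZ^d$. We have $\tau(n)\ne0$ if and only if $\deg X(n)=g$. In that case
$\tau(n+\cdot)$ is attached to $X(n)$.
\end{Prop}

\begin{proof}
Let $n\in\NN^d$. The map $\psi\mapsto\psi\,(1,c_0\varphi_D)^T$ identifies the
vectors of weight less than $|n|$ that vanish to order $n$ with
$L(D+(|n|-1)A_0-\sum n_iA_i)$. This gives the criterion for $\tau(n)\ne0$.

If $\tau(n)\neq0$, take $G$ as in Lemma~\ref{lem:shift} and write
$G(1,c_0\varphi_D)^T=(\psi_0,\psi_1)^T$. Then
$(\psi_0)=X(n)+\sum n_iA_i-D-|n|A_0$. So $\psi_1/\psi_0$ lies in
$L(X(n)+A_0)$ and has a pole at $A_0$, whence it equals
$c_0'\varphi_{X(n)}+b$ with $c_0'\ne0$. The two operations that preserve
$\Delta$ now turn $\alpha'$ into a datum attached to $X(n)$.

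For $M=2(q-1)|J|$ we have $X(Me_i)=D$, so $T_i^M\tau$ is $\tau$ times a gauge
factor. That factor is $M$-periodic and its $(q-1)$st power is $1$. Hence
$T_i^{(q-1)M}\tau=\tau$, and all the assertions extend to $\ZZ^d$.
\end{proof}

\begin{Rem}
In general position $\psi(n)(1,c_0\varphi_D)^T$ is the wave function of
\cite{BD-KP,Bia}. Up to normalization and sign conventions, \eqref{eq:zeta}
is the rule by which $\tau$ is defined there. For $d=2$ an affine change of
$u$ makes $a_1-a_2=1$, and \eqref{eq:KdV} is then exactly the dKdV equation
of \cite{Bia}.
\end{Rem}

A \emph{diamond of order} $j\ge1$ is a set $\{n\in\ZZ^d:|n-n^0|<j\}$. The next
lemma holds for any $\KK$-rational divisor $D$; compare the holes studied
in \cite{Fon}.

\begin{Lem}\label{lem:holes}
The nearest-neighbour components of $\{n:\deg X(n)<g\}$ are diamonds of order
at most $g$. In particular, among any $2g$ consecutive cells in a coordinate
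direction there is one with $\deg X(n)=g$, and $|\calD|\ge|J|/(2g)$.
\end{Lem}

\begin{proof}
Let $\deg X(n)<g$. Remove all the $A_i$ and $\tilde A_i$ from $X(n)$. What
remains is $X(n^0)$ for a cell $n^0$ with
$|n-n^0|=\deg X(n)-\deg X(n^0)$. Put $j=g-\deg X(n^0)$. For $|m|\le j$, add to
$X(n^0)$, for each $i$, $|m_i|$ copies of $\tilde A_i$ if $m_i>0$ and of $A_i$
if $m_i<0$. The result is reduced, so it is $X(n^0+m)$. Its degree is
$g-j+|m|$, which proves the first claim. The others follow at once.
\end{proof}

\section{Frequencies of patterns in the hyperelliptic solutions}\label{sec:stat}

\subsection{The limit law}
A \emph{pattern} is a set $P$ of maps $\{0,\dots,w\}^d\to\KK$. It
\emph{occurs at} $n$ in $\tau$ if the restriction of $\tau(n+\cdot)$ belongs
to $P$. For periodic $\tau$, let $\fr(P,\tau)$ be the proportion of cells at
which $P$ occurs.

Let $\nu$ be the probability law on data under which $c,\alpha_1,\dots,\alpha_d$
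are independent, $c$ is uniform on $\KK^*$, and $\alpha_i$ has the Haar law on
$O_i^2$ conditioned on $\alpha_i(0)\ne0$. Then
\begin{equation}\label{eq:ord}
\nu(\operatorname{ord}x_i=0)=\frac q{q+1},\qquad
\nu(\operatorname{ord}x_i=j)=\frac{q-1}{q+1}\,q^{-j}\quad(j\ge1).
\end{equation}
If $\tau(0)\ne0$, let $\rho(\tau)$ be the least $m>0$ with $\tau(me_1)\ne0$.
Let $N_P(\tau)$ be the number of $m$ with $0\le m<\rho(\tau)$ such that $P$
occurs at $me_1$. From \eqref{eq:ord} we get
$\int\rho(\tau_\xi)\,d\nu=q/(q-1)$. Define
\begin{equation}\label{eq:mu}
\mu(P)=\frac{q-1}{q}\int N_P(\tau_\xi)\,d\nu(\xi)\in[0,1].
\end{equation}
No curve enters this definition.

\begin{Th}\label{th:main}
Fix $\KK$, the elements $a_1,\dots,a_d$ and a pattern $P$. There are constants
$\eta,C>0$ with the following property. Take any curve of genus $g\ge2$ with
points $A_i$ as in Section~\ref{sec:curve}, take $0<\delta\le1$, and put
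\[
\epsilon=\exp\bigl(-\eta\delta^2g+Cg/\log g\bigr).
\]
Then for all $D\in\calD$, with at most $\epsilon|\calD|$ exceptions, every
solution $\tau$ attached to $D$ satisfies
\[
|\fr(P,\tau)-\mu(P)|\le\delta .
\]
If the subgroup $H\subset J$ generated by $A_1,\dots,A_d$ has more than
$\epsilon|J|$ elements, there are no exceptions.
\end{Th}

In the proof, all constants depend only on $\KK$, the $a_i$ and $P$. We put
\[
F(\tau)=N_P(\tau)-\mu(P)\rho(\tau),\qquad \ell=\lceil g/d\rceil .
\]
Thus $|F|\le\rho$ and $\int F(\tau_\xi)\,d\nu=0$.

\subsection{Random data and a Markov chain}
A \emph{state} is a tuple $z=(c,\lambda_1,\dots,\lambda_d)$, where
$c\in\KK^*$ and the $\lambda_i$ are non-zero linear forms in
$(x,y)\in\KK^2$. Let $\nu_z$ be $\nu$ conditioned on the value $c$ and on
$\lambda_i(\alpha_i(0))=1$ for all $i$. By symmetry, the average of the
$\nu_z$ over all states is $\nu$. From now on the parameter $b$ of each move
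is chosen uniformly and independently.

\begin{Lem}\label{lem:markov}
Let $\xi$ have law $\nu_z$ and make a move in direction $i$. Conditionally on
the record, $\xi'$ has law $\nu_{z'}$, where
\[
c'=\gamma c,\qquad
\lambda_i'=\begin{cases}(y-bx)/p,&j=0,\\ x/p,&j\ge1,\end{cases}\qquad
\lambda_k'=\pm\lambda_k\circ\bigl(G_b|_{u=a_k}\bigr)^{-1}\quad(k\ne i).
\]
The sign is $(-1)^\rho$ for $k<i$ and $+$ for $k>i$. If $z$ is uniformly
distributed, so is $z'$.
\end{Lem}

\begin{proof}
The record determines $\alpha_i(0)$, and hence $\gamma$. The vectors
$\alpha_i$ with given $(j,p,r)$ are parametrized bijectively by
$(x',y')^T=t_i^{-\rho}G\alpha_i\in O_i^2$ as follows:
\begin{align*}
j=0:&\quad \alpha_i=(y',\ ry'+t_ix')^T, && y'(0)=p,\\
j\ge1:&\quad \alpha_i=(t_i^jx',\ rx'+t_i^jy')^T, && x'(0)=p .
\end{align*}
These affine bijections preserve normalized Haar measure. Replacing $y'$ by
$y'+bx'$ gives the formula for $\lambda_i'$. For $k\ne i$ the vector
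$\alpha_k$ is independent of the record and $G_b\in GL_2(O_k)$. This proves
the first assertion.

Let $z$ be uniform. The record is then independent of $c$ and the
$\lambda_k$ with $k\ne i$, and for each record these coordinates undergo a
bijection. So their new values are uniform and independent of the record.
Moreover $j$ has the law \eqref{eq:ord}, and $(p,b)$ is uniform given $j$.
The $q(q-1)$ forms $(y-bx)/p$ therefore share the probability $q/(q+1)$
equally, and the $q-1$ forms $x/p$ share $1/(q+1)$ equally. Each form has
probability $1/(q^2-1)$.
\end{proof}

\begin{Lem}\label{lem:doeblin}
Moves in the successive directions $1,1,1,1,2,3,\dots,d$ lead from any state
to the state $(1,x,\dots,x)$ with positive probability.
\end{Lem}

\begin{proof}
Call a form $\lambda$ \emph{slanted} if $\lambda(0,1)\ne0$. If $\lambda_i$ is
slanted, a move in direction $i$ with $j=4(q-1)$ and any prescribed $p$ has
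positive probability. Call it a \emph{long move}. By \eqref{eq:long} it has
$\gamma=1$, and $G_b|_{u=a_k}$ is lower unitriangular for $k\neq i$. So it
keeps $c$ and sets $\lambda_i=x/p$. In the other positions it keeps slanted
forms slanted and fixes the form $x$.

First make a move with $j=0$. This is possible because $\lambda_1(1,r)\ne0$
for some $r\in\KK$, and it makes $\lambda_1$ slanted. Let $c$ be the new first
coordinate. Next make a long move with $p=1/c$. The third move then has $j=0$
and $p=1/c$, and every $r\in\KK$ is possible. It makes the first coordinate
$1$ and $\lambda_1$ slanted. By \eqref{eq:short}, it makes $\lambda_k$ slanted
for $k>1$ provided that $\lambda_k(1,r)\ne0$. This excludes at most $d-1<q$
values of $r$, so all the forms can be made slanted. Finish with long moves
with $p=1$ in the directions $1,\dots,d$.
\end{proof}

A \emph{block} consists of $w+1$ moves in each of the directions $1,\dots,d$,
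in this order, followed by the moves of Lemma~\ref{lem:doeblin}. On functions,
a move is the shift to the next non-zero cell, so it does not depend on $b$.
Let $W\tau$ be the result of applying a block to $\tau$. If the block has
total displacement $m$, then $F(\tau)$ depends only on the values of $\tau$ in
the box $0\le n_i\le m_i$.

\begin{Lem}\label{lem:record}
The number $c$ and the records of a block determine $F(\tau_\xi)$.
\end{Lem}

\begin{proof}
The first move in direction $i$ records the current value of $\alpha_i(0)$.
The earlier moves act on this vector by known invertible matrices, so the
original $\alpha_i(0)$ is determined. The records also determine the product
$G$ of the matrices of all the moves. We have $\det G=\pm\prod t_k^{m_k}$ and
$G\alpha_i=\pm t_i^{m_i}\alpha_i'$. So $\alpha_i$ is a unit times
$\operatorname{adj}(G)\alpha_i'$, which forces $G|_{u=a_i}\ne0$. The condition
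$G\alpha_i\in t_i^{m_i}O_i^2$, together with $\alpha_i(0)$, therefore
determines $\alpha_i$ modulo $t_i^{m_i}$ up to a factor in $1+t_iO_i$. This
determines $\Delta_\alpha$ in the box.
\end{proof}

Let $N=\lceil\eta_0\ell\rceil$, where the constant $\eta_0>0$ is chosen in the
next proof. Call a function $\tau$ with $\tau(0)\ne0$ \emph{regular} if its
first $N$ blocks are defined, stay in the cube $\{0,\dots,\ell\}^d$, and
satisfy
\[
\Bigl|\sum_{k<N}F(W^k\tau)\Bigr|\le\delta N/2 .
\]
Regularity depends only on the values of $\tau$ in this cube.

\begin{Prop}\label{prop:dev}
For some constant $\eta_1>0$, the set of $\xi$ for which $\tau_\xi$ is not
regular has $\nu$-measure $O(e^{-\eta_1\delta^2g})$.
\end{Prop}

\begin{proof}
Choose $z_0$ uniformly and $\xi$ with law $\nu_{z_0}$, so that $\xi$ has law
$\nu$. Almost surely all moves are defined. Let $z_k$ be the state after $k$
blocks, and let $\calF_k$ be generated by $z_0$ and the records of these
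blocks. By Lemma~\ref{lem:markov}, the current datum has law $\nu_{z_k}$
given $\calF_k$, and $(z_k)$ is a finite Markov chain preserving the uniform
law. Its transition matrix $\mathsf Q$ has a positive column by
Lemma~\ref{lem:doeblin}. By Doeblin's theorem, $\mathsf Q^k$ tends to zero
geometrically on functions of mean zero.

Put $F_k=F(W^k\tau_\xi)$, and let $L_k$ be the total length of block $k+1$.
Both are $\calF_{k+1}$-measurable, by Lemma~\ref{lem:record}, and
$|F_k|\le L_k$. For every state,
$\nu_z(\operatorname{ord}x_i\ge j)\le q^{-j}$. A block has a fixed number of
moves, so there are constants $\theta_0,C_0>0$ with
$\EE(e^{\theta_0L_k}\mid\calF_k)\le C_0$. The probability that
$\sum_{k<N}L_k>\ell$ is thus at most $C_0^Ne^{-\theta_0\ell}$. This is
$O(e^{-\theta_0\ell/2})$ once $\eta_0$ is small enough.

The function $\bar F(z)=\int F(\tau_\xi)\,d\nu_z$ has mean zero, so
$\Phi=\sum_{k\ge0}\mathsf Q^k\bar F$ converges and
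$\Phi-\mathsf Q\Phi=\bar F$. Hence $F_k'=F_k+\Phi(z_{k+1})-\Phi(z_k)$
satisfies $\EE(F_k'\mid\calF_k)=0$ and $|F_k'|\le L_k+O(1)$. The inequality
$e^s\le1+s+s^2e^{|s|}$ gives a constant $C_1\geq 1/\theta_0$ with
\[
\EE(e^{\theta F_k'}\mid\calF_k)\le e^{C_1\theta^2}
\qquad(|\theta|\le\theta_0/2).
\]
The sums $\sum_{k<N}F_k$ and $\sum_{k<N}F_k'$ differ by $O(1)$. Markov's
inequality with $\theta=\pm\delta/(4C_1)$ now shows that
$|\sum_{k<N}F_k|>\delta N/2$ has probability $O(e^{-\delta^2N/(16C_1)})$.
\end{proof}

\subsection{Close pairs of initial divisors}
The next statement plays the part of Linnik's basic lemma.

\begin{Lem}\label{lem:pairs}
The number of pairs $(D,D')\in\calD^2$ with
$\varphi_D-\varphi_{D'}\in L(D+D'-\ell\sum_{i=1}^d A_i)$ is at most
$q^g\exp(O(g/\log g))$.
\end{Lem}

\begin{proof}
Let $B$ be the largest number of monic divisors of a non-zero polynomial of
degree at most $2g+1$. There are $O(\sqrt g)$ monic irreducibles of degree at
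most $\frac12\log_qg$, and each contributes a factor at most $2g+2$ to this
number. The other irreducible factors number $O(g/\log g)$, counted with
multiplicity, and each contributes at most $2$. So $B=\exp(O(g/\log g))$.

For such a polynomial there are at most $B$ effective $\KK$-rational divisors
$Z$ for which $Z+\tilde Z$ is its divisor of zeros. Indeed, an irreducible
factor of multiplicity $e$ allows at most $e+1$ choices. Applied to $U$, this
gives $|\calD|\le q^gB$. So at most $2q^gB$ pairs have $D'=D$ or
$D'=\tilde D$.

For any other pair write $\varphi=\varphi_D$ and $\varphi'=\varphi_{D'}$, with
denominators $U,U'$ in \eqref{eq:phi}. The functions $\varphi-\varphi'$ and
$\varphi-\tilde\varphi'$ are non-zero, and the divisors
\[
Z_+=(\varphi-\varphi')+D+D',\qquad
Z_-=(\varphi-\tilde\varphi')+D+\tilde D'+A_0
\]
are effective, of degrees $2g$ and $2g+1$. Hence
\[
Y_+=UU'(\varphi-\varphi')(\tilde\varphi-\tilde\varphi'),\qquad
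Y_-=UU'(\varphi-\tilde\varphi')(\tilde\varphi-\varphi')
\]
are non-zero polynomials in $u$, of degrees at most $2g$ and $2g+1$. Their
divisors of zeros are the affine parts of $Z_\pm+\tilde Z_\pm$. By
\eqref{eq:phi},
\[
Y_+-Y_-=UU'(\varphi-\tilde\varphi)(\varphi'-\tilde\varphi')=(2v+h)^2=h^2+4f .
\]
By hypothesis $Y_+$ is divisible by $\prod t_i^\ell$, which has degree at
least $g$. So there are at most $q^{g+1}$ choices of $Y_+$, and each
determines $Y_-$. There are then at most $B^2$ choices for the classes of
$Z_+\equiv D+D'$ and $Z_-\equiv D-D'$.

These two classes determine $(D,D')$ up to an element of $J$ killed by $2$.
The reduced divisor of such an element is invariant under the involution, so
it is a sum of distinct affine Weierstrass points. It is therefore determined
by a monic divisor of $h^2+4f$, which is non-zero because
$A_1\ne\tilde A_1$. The total is at most $2q^gB+q^{g+1}B^3$.
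\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
Call two data \emph{close} if they have the same $c$ and, for each $i$, their
vectors $\alpha_i$ agree modulo $t_i^\ell$ up to a factor in $1+t_iO_i$. This
is an equivalence relation with
$(q-1)\bigl((q^2-1)q^{\ell-1}\bigr)^d=O(q^g)$ classes of equal measure. Close
data give the same function on the cube $\{0,\dots,\ell\}^d$. By
Proposition~\ref{prop:dev}, the data with irregular $\tau_\xi$ fill
$O(q^ge^{-\eta_1\delta^2g})$ classes.

Call $D\in\calD$ \emph{bad} if some solution attached to it is irregular, and
let $S$ be the number of bad divisors. Choose an irregular datum for each. At
least $S/(q-1)$ of these data have the same $c_0$. If two of the latter,
attached to $D$ and $D'$, are close, then $t_i^\ell$ divides
\[
\det(\alpha_i,\alpha_i')=c_0c_ic_i'\,t_i^{k_i+k_i'}(\varphi_{D'}-\varphi_D).
\]
The poles of $\varphi_D$ and $\varphi_{D'}$ at $A_0$ cancel, since $U$ and
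$U'$ are monic. So $(D,D')$ is counted in Lemma~\ref{lem:pairs}. By the
Cauchy--Schwarz inequality,
\[
S^2\le q^{2g}\exp\bigl(-\eta_1\delta^2g+O(g/\log g)\bigr).
\]
Every curve of genus $g$ over $\FF_q$ satisfies
$|J|\ge q^{g-1}(q-1)^2/((q+1)(g+1))$, see \cite{LMD}. With
Lemma~\ref{lem:holes} this gives
\begin{equation}\label{eq:bad}
S\le|\calD|\exp\bigl(-\tfrac12\eta_1\delta^2g+O(g/\log g)\bigr).
\end{equation}

Now let $\tau$ be attached to $D$ and suppose $|\fr(P,\tau)-\mu(P)|>\delta$.
Regard $\tau$ as a function on the finite torus $\Pi$ given by
Proposition~\ref{prop:curve}. Let $\Pi^*$ be the set of its non-zero cells,
and write $\tau_n=\tau(n+\cdot)$. Every coordinate line meets $\Pi^*$, by
Lemma~\ref{lem:holes}. So the segments from each cell of $\Pi^*$ up to, but
excluding, the next one in direction $1$ partition $\Pi$. Each move permutes
$\Pi^*$, and hence so does $W$. Therefore
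\[
|\Pi|\bigl(\fr(P,\tau)-\mu(P)\bigr)=\sum_{n\in\Pi^*}F(\tau_n)
=\sum_{n\in\Pi^*}\frac1N\sum_{k<N}F(W^k\tau_n).
\]
The inner average has absolute value at most $\delta/2$ if $\tau_n$ is
regular, and at most $2g$ in any case. So $\tau_n$ is irregular for at least
$\delta|\Pi|/(4g)$ cells $n\in\Pi^*$. For these cells $X(n)$ is bad, by
Proposition~\ref{prop:curve}.

The map $n\mapsto X(n)$ takes $\Pi$ onto the coset $D+H$, with fibres of equal
size. This coset thus contains at least $\delta|H|/(4g)$ bad divisors. Hence
the cosets that contain an exceptional divisor have at most $4gS/\delta$
elements in all. For $\delta\ge1/g$, both assertions now follow from
\eqref{eq:bad} with $\eta=\eta_1/2$. For $\delta<1/g$ they are trivial, since
$\epsilon\ge1$ when $C$ is large. \qed

\subsection{Explicit frequencies}

\begin{Cor}
The conclusion of Theorem~\ref{th:main} holds for the following quantities,
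with the limits stated.
\begin{enumerate}
\item Each element of $\KK$ has limiting frequency $1/q$.
\item Each word of $k\ge2$ non-zero elements, read in direction $1$, has
limiting frequency $q^{2-k}/(q^2-1)$.
\item The number per cell of components of the zero set that are diamonds of
order $j$ has the limit
\[
\frac{q-1}{q^{\,j+1}}\Bigl(\frac{q-1}{q+1}\Bigr)^{d}.
\]
\end{enumerate}
\end{Cor}

\begin{proof}
If $P$ requires a non-zero value at the origin, then $N_P$ is the indicator of
its occurrence at $0$. Since $\tau_\xi(0)=c$, formula \eqref{eq:mu} gives
$1/q$ for each non-zero element, and hence also for zero.

In (2), the second letter prescribes a non-zero value of $x_1(0)$, which has
probability $q/(q^2-1)$. After a move with $j=0$ the form $\lambda_1$ is
slanted, so $x_1(0)$ is uniform on $\KK$. Each further letter thus contributes
$1/q$.

For (3), let $P_j$ be the pattern defined by $\tau(0)\ne0$, $\rho(\tau)=2j$
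and $\tau(e_1+e_i)\ne0$ for all $i\ge2$. When $x_1(0)=0$ we have
$\Delta(e_1+e_i)=-y_1(0)x_i(0)$. So by \eqref{eq:ord},
\[
\mu(P_j)=\frac{q-1}{q}\cdot\frac{q-1}{q+1}\,q^{-j}
\Bigl(\frac q{q+1}\Bigr)^{d-1}.
\]
By Lemma~\ref{lem:holes}, the occurrences of $P_j$ correspond to the rows of
length $2j-1$ in the diamonds whose offsets from the centre in directions
$2,\dots,d$ are all non-negative. A diamond of order $j+k$ has
$\binom{k+d-2}{d-2}$ such rows. If $\chi_j$ is the number of diamonds of order
$j$ per cell, then
$\fr(P_j,\tau)=\sum_{k\ge0}\binom{k+d-2}{d-2}\chi_{j+k}$. This finite
triangular system inverts to
\[
\chi_j=\sum_{k=0}^{d-1}(-1)^k\binom{d-1}{k}\fr(P_{j+k},\tau).
\]
Apply the theorem to these $d$ patterns. The limit is
$\mu(P_j)(1-1/q)^{d-1}$.
\end{proof}

\section{Solutions of the discrete KdV equation without zeros}
\label{sec:zerofree}

Take $d=2$, $a_1=1$ and $a_2=0$. For a solution without zeros,
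\eqref{eq:KdV} can be solved for $T_1T_2\tau$ at every cell. By
Theorem~\ref{th:main}, only an exponentially small proportion of initial
divisors can give such solutions. Nevertheless they exist in unbounded genus.

\begin{Th}\label{th:zerofree}
In every odd characteristic there is a finite field $\KK$ with the following
property. For each $k\ge2$, some hyperelliptic curve of genus $2^k-1$ over
$\KK$ has an initial divisor whose attached dKdV solutions vanish nowhere on
$\ZZ^2$. Solutions with different $k$ are distinct. In characteristic $11$ one
may take $\KK=\FF_{11^4}$ and the curves $y^2=(s^{2^k}-1)(s^{2^k}-3)$.
\end{Th}

\subsection{A tower of curves}
We need a field $\FF_{q_0}$ of odd order and a square
$\beta\in\FF_{q_0}\setminus\{0,1\}$ such that $f_0(s)=(s-1)(s-\beta)$ has two
properties.
\begin{itemize}
\item[(a)] For each $k\ge1$ there is a non-square $\zeta\in\FF_{q_0}$ for which
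$f_0(\zeta^{2^k})$ is a non-square.
\item[(b)] There is $\omega\in\FF_{q_0^2}^*$ of odd order for which
$f_0(\omega)$ is a non-square in $\FF_{q_0^2}$.
\end{itemize}

For $q_0=11$ take $\beta=3=5^2$. The element $5$ has order five, and
$f_0(5)=8$ is a non-square. So (a) holds with $-\zeta$ the $2^k$th root of $5$
of odd order. If $\omega$ is a primitive cube root of unity, then $f_0(\omega)$
has norm $3\cdot13=6$, a non-square modulo $11$. This gives (b).

In a general odd characteristic, let $q_0$ be a large odd power of the prime.
The exact powers $2^m$ and $2^{m'}$ of two dividing $q_0-1$ and $q_0^2-1$ do
not depend on the exponent. We use Weil's bound: the quadratic character sum
of a squarefree polynomial of degree $e\geq1$ over a field $\FF$ is at most
$(e-1)|\FF|^{1/2}$ in absolute value.

Let $\zeta_0$ generate $\FF_{q_0}^*$. The elements $\vartheta_k=\zeta_0^{2^k}$,
$1\le k\le m$, are distinct and different from $1$. By Weil's bound,
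$2^{-m}q_0+O(\sqrt{q_0})$ elements $x$ make all the
$(\vartheta_k-1)(\vartheta_k-x^2)$ non-squares. Take such an $x\ne0$ and put
$\beta=x^2$. Necessarily $\beta\neq1$, and (a) holds for $k\le m$. For $k>m$,
let $\zeta$ be the $2^k$th root of $\vartheta_m$ of odd order, multiplied by an
element of order $2^m$. Finally, Weil's bound gives $x'\in\FF_{q_0^2}^*$ with
$f_0((x')^{2^{m'}})$ a non-square, which is (b).

Let $\calC_k$ be the smooth projective curve $y^2=f_0(s^{2^k})$, of genus
$g_k=2^k-1$. Let $A_0=(1,0)$, and choose points $A_1$ above $s=0$ and $A_2$
above $s=\infty$. All three are rational over $\FF_{q_0}$. The coordinates
$u=1/(1-s)$ and $v=yu^{g_k+1}$ put $\calC_k$ in the form of
Section~\ref{sec:curve}, with $a_1=1$ and $a_2=0$.

\subsection{Construction of the divisors}
In this subsection divisors are taken over the algebraic closure. Let $\|M\|$
be the least degree of an effective divisor equivalent to $M$ modulo the
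hyperelliptic class $2A_0\sim Q+\tilde Q$. A divisor attaining this minimum is
semi-reduced. Adding a point to $M$ changes $\|M\|$ by at most one. We use the
following standard fact.
\begin{itemize}
\item[$(*)$] Two semi-reduced divisors $E,E'$ that are equivalent modulo $2A_0$
and satisfy $\deg E+\deg E'\le2g$ are equal.
\end{itemize}
Indeed, $E+\tilde E'\sim2lA_0$ with $l\le g$, and $L(2lA_0)\subset
\overline\KK[u]$. So $E+\tilde E'$ is a sum of divisors $Q+\tilde Q$, which
forces $E=E'$. In particular the minimal divisor of $M$ is unique if
$\|M\|\le g$.

\begin{Lem}\label{lem:tower}
On $\calC_k$ there is an $\FF_{q_0}$-rational divisor $M_k$ with
$\|M_k+n_1A_1+n_2A_2\|\ge g_k-1$ for all $n\in\ZZ^2$.
\end{Lem}

\begin{proof}
For $k=1$ take $M_1=0$. Suppose $M_k$ is given, and put $g=g_k$ and
$g'=g_{k+1}=2g+1$. The double cover $\pi:\calC_{k+1}\to\calC_k$,
$(s,y)\mapsto(s^2,y)$, has the involution $\iota(s,y)=(-s,y)$. Its fixed
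points are the four points above $s=0,\infty$. Let $\sigma$ be the Frobenius
of $\FF_{q_0}$. With $\zeta$ from (a), put
\[
Q=\Bigl(\sqrt\zeta,\sqrt{f_0(\zeta^{2^k})}\Bigr),\qquad
M_{k+1}=\pi^*M_k+Q+\sigma Q .
\]
Since $\sigma$ changes the sign of both coordinates of $Q$, the map
$\iota\sigma$ exchanges each of $Q$ and $\sigma Q$ with its opposite point.

Let $M=\pi^*M_k+n_1A_1+n_2A_2$, and suppose that $\|M+Q+\sigma Q\|\le g'-2$.
Then $\|M\|\le g'$. The minimal divisor $E$ of $M$ is unique, so it is
invariant under $\iota$ and $\sigma$. Being semi-reduced, it contains neither
$\tilde Q$ nor $\sigma\tilde Q$. Hence $E+Q+\sigma Q$ is semi-reduced, of
degree at most $g'+2$. By $(*)$ it is the minimal divisor of $M+Q+\sigma Q$.
Thus $\deg E\le g'-4=2g-3$.

On the other hand, $M-E+l(A_1+\tilde A_1)$ is the divisor of a function $\psi$
for some $l\in\ZZ$. This divisor is $\iota$-invariant, so
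$\psi\circ\iota=\pm\psi$. Hence $\psi$ or $\psi/s$ is a function on $\calC_k$.
Away from the four fixed points, $E$ is the pull-back of an effective divisor
$E_0$. It follows that $E_0-M_k$ is linearly equivalent to a combination of
$A_1,\tilde A_1,A_2,\tilde A_2$ on $\calC_k$. By induction
$\deg E\ge2\deg E_0\ge2g-2$, a contradiction.
\end{proof}

\begin{Lem}\label{lem:inert}
Let a hyperelliptic curve of genus $g$ and a divisor $M$ be defined over a
finite field whose Frobenius sends a point $Q$ to $\tilde Q\ne Q$. Then
$\|M+Q\|\ge\min(\|M\|+1,g)$.
\end{Lem}

\begin{proof}
Suppose $\|M+Q\|\le g-1$. Then $\|M\|\le g$, and the minimal divisor $E$ of
$M$ is Frobenius invariant. So it does not contain $\tilde Q$, and $E+Q$ is
semi-reduced. By $(*)$, $E+Q$ is the minimal divisor of $M+Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:zerofree}]
Put $\KK=\FF_{q_0^4}$ and $g=g_k$. By (a), $\calC_k$ has a point $Q_1$ above
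$s=\zeta$ to which Lemma~\ref{lem:inert} applies over $\FF_{q_0}$. By (b), it
has a point $Q_2$, above the $2^k$th root of $\omega$ of odd order, to which
the lemma applies over $\FF_{q_0^2}$. Let $M=M_k-n_1A_1-n_2A_2$ and $l\in\ZZ$.
Lemmas~\ref{lem:tower} and~\ref{lem:inert} give in turn
\[
\|M+Q_1\|\ge g,\qquad \|M+Q_1+lA_0\|\ge g-1,\qquad
\|M+Q_1+Q_2+lA_0\|\ge g .
\]
Let $D$ be the reduced divisor of the $\KK$-rational divisor $M_k+Q_1+Q_2$.
The last inequality says that $\deg X(n)=g$ for all $n$. So $D\in\calD$, and by
Proposition~\ref{prop:curve} a solution $\tau$ attached to $D$ has no zeros.

It remains to see that $\tau$ determines the genus. Make successive moves in
direction $1$ with $b=0$, numbered $m=0,1,\dots$ All have $j=0$, and by
\eqref{eq:short} their records satisfy $p_m=\tau((m+1)e_1)/\tau(me_1)$ and
$r_m=p_{m-1}/p_m\ne0$ for $m\ge1$. A move replaces the ratio $y_1/x_1$ by
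$t_1/(y_1/x_1-r_m)$. Hence
\[
c_0\varphi_D-r_0=\cfrac{t_1}{r_1+\cfrac{t_1}{r_2+\cdots}}
\]
in $O_1$. The right side is determined by $\tau$, and together with $u$ it
generates the function field of the curve.
\end{proof}

\begin{Rem}
Theorem~\ref{th:main} includes characteristic two. The construction of this
section needs non-squares, and we do not know whether
Theorem~\ref{th:zerofree} holds in that characteristic.
\end{Rem}

\end{document}
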